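\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\fd}{\mathrm{fd}}

\begin{document}

\title{An elementary proof of the RFD property for central amalgams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shulman proved that the full C*-algebra of a free product of two amenable groups, amalgamated over a finitely generated central subgroup, is residually finite-dimensional (RFD) whenever the groups have compatible filtrations. We give a short proof which builds the finite-dimensional representations directly and uses only the F{\o}lner condition and linear algebra. It shows that $G_1\ast_C G_2$ is RFD whenever $G_1$ and $G_2$ lie in a residually finite amenable group in which $C$ is separable. The same construction applies to HNN-extensions.

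We also show by an example that compatibility of the filtrations cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

How much of the representation theory of a discrete group $G$ is visible in finite dimensions? The group is called {\it residually finite-dimensional} (RFD) if

\medskip

{\it every nonzero element of $C^*(G)$ survives in a finite-dimensional representation}.

\medskip

\noindent Asking this only of the nontrivial elements of $G$ gives the class of {\it maximally almost periodic} (MAP) groups, which contains the {\it residually finite} (RF) ones. An amenable MAP group is RFD \cite{BekkaLouvet}, but this fails without amenability \cite{Bekka}.

Free groups are RFD by a theorem of Choi \cite{Choi}, and free products preserve the property by a theorem of Exel and Loring \cite{ExelLoring}. Amalgamation over central C*-subalgebras was studied by Korchagin \cite{Korchagin} and by Courtney and Shulman \cite{CS}. For groups, Shulman \cite[Th.~6.7]{Shulman} proved the following theorem, with $C$ assumed finitely generated. Compatible filtrations are recalled in Definition~\ref{filtration}.

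\medskip

\noindent {\bf Theorem.} {\it Let $C$ be a common central subgroup of amenable groups $G_1$ and $G_2$. If $G_1$ and $G_2$ have compatible $C$-filtrations, then $G_1\ast_C G_2$ is RFD.}

\medskip

The proof in \cite{Shulman} approximates characters induced from $C$ by matricial traces and identifies the kernels of their GNS-representations. It then uses Voiculescu's theorem and approximation results of Exel--Loring and Hadwin. A shorter route was found by Chirvasitu \cite{Chirvasitu}. He shows that $C^*(G_1\ast_C G_2)$ is a continuous field over the dual group of $C$. He then treats a dense set of fibers by means of the RFD property of amenable RF groups and the Exel--Loring theorem. Under the compatibility assumption this argument also gives the theorem as stated above, for arbitrary $C$ (see Remark~\ref{ChirvasituRemark}).

In this paper we give a proof that needs no characters, no decomposition over the dual of $C$, and no previous RFD theorem. Centrality is used just once, to place $G_1$ and $G_2$ in their central product. What remains is the following more general statement.

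\medskip

\noindent {\bf Theorem.} {\it Let $P$ be an amenable RF group, let $C$ be a separable subgroup of $P$, and let $G_1, G_2$ be subgroups of $P$ containing $C$. Then $G_1\ast_C G_2$ is RFD. So is the HNN-extension $\langle P,t\;|\; tc=ct,\ c\in C\rangle$.}

\medskip

Here is the idea. Tensor a given representation of $G_1\ast_C G_2$ with the regular representation of $P$. As $P$ is amenable, no norm decreases. After a unitary change of coordinates $G_1$ acts by translations, and $G_2$ acts by translations conjugated by a unitary-valued function $u$ on $P$. The only constraint on $u$ is that it be constant on the right cosets of $C$. So its values can be replaced, one coset at a time, by unitary matrices, and $P$ can be replaced by a finite quotient.

The individual devices are known. The change of coordinates is Fell's absorption principle \cite[Section~2.5]{BrownOzawa}, applied to each factor separately. The replacement of unitaries by matrices is a form of Choi's argument \cite{Choi}; see also \cite{FNT}. Amenable quotients are used to approximate representations by Lubotzky and Shalom \cite{LS} and in \cite{Chirvasitu}, and the latter paper also considers the central product in connection with residual finiteness. Passing from an amalgam to an HNN-extension by a unitary that commutes with $C$ occurs in \cite[Th.~7.5]{Shulman} and, for the MF property, in \cite{ShulmanMF}. For related results on semidirect products and amalgams see \cite{ShulmanSkalski} and \cite{FFW}. Our contribution is the observation that the two absorptions reduce the whole problem to the single function $u$.

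\medskip

Section 2 fixes terminology. Section 3 contains one lemma on groups, and Section 4 contains two lemmas on representations. These three lemmas give the theorems on amalgams in Section 5. HNN-extensions are treated in Section 6, and Section 7 shows that the hypotheses are needed. The last two sections play no part in the proof of the main theorem.

\section{Preliminaries}

Groups are discrete and representations are unitary.

\subsection{RFD groups.}
For $x\in\mathbb CG$ put
$$\|x\|_{\fd}=\sup\{\|\tau(x)\| \;|\; \tau \text{ is a finite-dimensional representation of } G\}.$$
To prove that $G$ is RFD it suffices to show that
\begin{equation}\label{goal}
\|\pi(x)\|\le \|x\|_{\fd}\quad\text{for all representations $\pi$ of $G$ and all $x\in \mathbb CG$.}
\end{equation}
Indeed, the direct sum of the finite-dimensional representations is then isometric on $\mathbb CG$, and hence on its completion $C^*(G)$.

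\subsection{Separable subgroups and filtrations.}
Images in a finite quotient will be denoted by a bar. A subgroup $C$ of $P$ is {\it separable} if for each $p\in P\setminus C$ there is a finite quotient of $P$ in which $\bar p\notin\bar C$. The group $P$ is RF if $\{e\}$ is separable.

Suppose that $P$ is RF, $C$ is separable and $S\subseteq P$ is finite. Apply the definitions to the elements $p'p^{-1}$ with $p,p'\in S$, and take the product of the resulting homomorphisms. This gives a finite quotient $\bar P$ such that, for $p,p'\in S$,
\begin{equation}\label{separate}
\bar p=\bar p'\ \Rightarrow\ p=p', \qquad\qquad \bar C\bar p=\bar C\bar p'\ \Rightarrow\ Cp=Cp'.
\end{equation}

\begin{definition}[Baumslag \cite{Baumslag}]\label{filtration}
Let $C$ be a common subgroup of $G_1$ and $G_2$. Families $(N_{1,\alpha})_\alpha$ and $(N_{2,\alpha})_\alpha$ of normal subgroups of finite index in $G_1$ and $G_2$ respectively are {\it $C$-filtrations} if
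$$\bigcap_\alpha N_{i,\alpha}=\{e\},\qquad \bigcap_\alpha CN_{i,\alpha}=C\qquad (i=1,2).$$
They are {\it compatible} if $C\cap N_{1,\alpha}=C\cap N_{2,\alpha}$ for every $\alpha$.
\end{definition}

Compatibility says exactly that $cN_{1,\alpha}\mapsto cN_{2,\alpha}$ is a well-defined isomorphism between the two images of $C$. So this is the notion of $(C_1,C_2,\phi)$-compatible filtrations used in \cite{Shulman}, once $C_1$ and $C_2$ are identified by $\phi$.

\section{An auxiliary result on RF groups}

Let $C$ be a common central subgroup of $G_1$ and $G_2$. Their {\it central product} is
$$P=(G_1\times G_2)/\{(c,c^{-1})\;|\;c\in C\}.$$
The subgroup being factored out is central and meets each factor trivially. Hence $G_1$ and $G_2$ embed in $P$, and the two embeddings agree on $C$. Every $p\in P$ has the form $ab$ with $a\in G_1$, $b\in G_2$, and $ab\in C$ if and only if $a,b\in C$.

\begin{lemma}\label{central}
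If $G_1$ and $G_2$ have compatible $C$-filtrations, then $P$ is RF and $C$ is separable in $P$.
\end{lemma}

\begin{proof}
For each $\alpha$, compatibility makes $\bar C=C/(C\cap N_{1,\alpha})$ a common central subgroup of the finite groups $\bar G_i=G_i/N_{i,\alpha}$. Their central product $\bar P$ is a finite quotient of $P$.

Let $p=ab\notin C$, say with $a\notin C$. Choose $\alpha$ with $a\notin CN_{1,\alpha}$. Then $\bar a\notin \bar C$, so $\bar p\notin\bar C$, and in particular $\bar p\ne e$. If instead $e\neq p\in C$, choose $\alpha$ with $p\notin N_{1,\alpha}$. Then $\bar p\neq e$, because $\bar G_1$ embeds in $\bar P$.
\end{proof}

\section{Auxiliary results on representations}

Let $\lambda$ be the left regular representation of a group $P$. The first lemma is standard.

\begin{lemma}\label{amenable}
Let $q\colon G\to P$ be a homomorphism to an amenable group, let $\pi$ be a representation of $G$ on $H$, and let $\rho=(\lambda\circ q)\otimes\pi$. Then $\|\pi(x)\|\le\|\rho(x)\|$ for all $x\in\mathbb CG$.
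\end{lemma}

\begin{proof}
Write $x=\sum_g x_g g$. For unit vectors $f\in\ell^2(P)$ and $\xi\in H$ we have
$$\|\rho(x)(f\otimes\xi)-f\otimes\pi(x)\xi\|\le\sum_g|x_g|\,\|\lambda(q(g))f-f\|.$$
The right-hand side is arbitrarily small when $f$ is the normalized indicator function of a suitable F{\o}lner set. Thus $\|\pi(x)\xi\|\le\|\rho(x)\|$.
\end{proof}

For $g\in P$ and a function $u$ from $P$ to the unitary group $U(H)$, define unitaries on $\ell^2(P)\otimes H$ by
\begin{equation}\label{letters}
L_g(\delta_p\otimes\xi)=\delta_{gp}\otimes\xi,\qquad M_u(\delta_p\otimes\xi)=\delta_p\otimes u(p)\xi.
\end{equation}
Let $C$ be a subgroup of $P$. We call $u$ {\it $C$-invariant} if $u(cp)=u(p)$ for all $c\in C$ and $p\in P$. In this case $M_u$ commutes with every $L_c$. Therefore $g\mapsto L_g$, $t\mapsto M_u$ defines a representation $\sigma_u$ of the group
$$\Gamma=\langle P,t\;|\; tc=ct,\ c\in C\rangle.$$

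\begin{lemma}\label{finite}
Suppose that $P$ is RF, $C$ is separable in $P$, and $u\colon P\to U(H)$ is $C$-invariant. Then $\|\sigma_u(x)\|\le\|x\|_{\fd}$ for all $x\in\mathbb C\Gamma$.
\end{lemma}

\begin{proof}
Let $\eta$ be a finite sum of vectors of the form $\delta_p\otimes\xi$. Such sums are dense, so it suffices to prove that $\|\sigma_u(x)\eta\|\le\|x\|_{\fd}\|\eta\|$.

Write each group element occurring in $x$ as a word in the letters $g\in P$, $t$ and $t^{-1}$. Apply each of these words to each summand of $\eta$, one letter at a time. By (\ref{letters}), every step turns a vector $\delta_p\otimes\xi$ into another vector of this form. Record all the pairs $(p,\xi)$ that occur, including the initial and final ones. There are finitely many. Let $S\subseteq P$ be the set of their first entries, and let $E\subseteq H$ be the linear span of their second entries. Choose a finite quotient $\bar P$ satisfying (\ref{separate}).

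We define a $\bar C$-invariant function $v\colon\bar P\to U(E)$. For each coset $Cp$ that meets $S$, the operator $u(p)$ maps $E\cap u(p)^{-1}E$ isometrically into $E$. Since $\dim E<\infty$, this isometry extends to a unitary on $E$, which we take as the value of $v$ on $\bar C\bar p$. By (\ref{separate}), no coset of $\bar C$ is assigned a value twice. On the remaining cosets put $v=1$. Then for $p\in S$ and $\xi,\xi'\in E$,
\begin{equation}\label{agree}
u(p)\xi=\xi'\quad\Rightarrow\quad v(\bar p)\xi=\xi'.
\end{equation}
Exchanging the roles of $\xi$ and $\xi'$ gives the same implication for $u(p)^{-1}$ and $v(\bar p)^{-1}$.

The formulas $\tau(g)=L_{\bar g}$, $\tau(t)=M_v$ define a representation $\tau$ of $\Gamma$ on the finite-dimensional space $\ell^2(\bar P)\otimes E$. By (\ref{separate}) the map
$$J\colon\ell^2(S)\otimes E\to\ell^2(\bar P)\otimes E,\qquad J(\delta_p\otimes\xi)=\delta_{\bar p}\otimes\xi,$$
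is an isometry. If a recorded step applies the letter $s$ to the vector $\zeta$, then $\tau(s)J\zeta=J\sigma_u(s)\zeta$. This is clear for $s\in P$, and it follows from (\ref{agree}) for $s=t^{\pm1}$. Consequently $\tau(x)J\eta=J\sigma_u(x)\eta$, and
$$\|\sigma_u(x)\eta\|=\|\tau(x)J\eta\|\le\|x\|_{\fd}\|\eta\|.\qedhere$$
\end{proof}

\section{When amalgamated free products are RFD}

\begin{theorem}\label{general}
Let $P$ be an amenable RF group, let $C$ be a separable subgroup of $P$, and let $G_1,G_2$ be subgroups of $P$ containing $C$. Then $G=G_1\ast_C G_2$ is RFD.
\end{theorem}

\begin{proof}
Let $\pi$ be a representation of $G$ on $H$, and let $\pi_1,\pi_2$ be its restrictions to the two factors. Let $q\colon G\to P$ be the homomorphism which is the inclusion on each factor, and put $\rho=(\lambda\circ q)\otimes\pi$.

For $i=1,2$ choose a set $R_i$ of representatives of the right cosets of $G_i$ in $P$. Define $w_i\colon P\to U(H)$ by $w_i(gr)=\pi_i(g)$ for $g\in G_i$, $r\in R_i$. Then
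\begin{equation}\label{equivariant}
w_i(gp)=\pi_i(g)w_i(p)\qquad(g\in G_i,\ p\in P).
\end{equation}
Put $W_i=M_{w_i}$. For $g$ in the $i$-th factor, both $\rho(g)W_i$ and $W_iL_g$ send $\delta_p\otimes\xi$ to $\delta_{gp}\otimes\pi_i(g)w_i(p)\xi$. Hence $\rho(g)=W_iL_gW_i^{-1}$.

Since $\pi_1$ and $\pi_2$ agree on $C$, (\ref{equivariant}) shows that the function $u(p)=w_1(p)^{-1}w_2(p)$ is $C$-invariant. As $M_u=W_1^{-1}W_2$, we obtain
$$W_1^{-1}\rho(a)W_1=L_a,\qquad W_1^{-1}\rho(b)W_1=M_uL_bM_u^{-1}$$
for $a$ in the first factor and $b$ in the second. In other words, $\rho$ is unitarily equivalent to $\sigma_u\circ j$, where $j\colon G\to\Gamma$ is the homomorphism given by $j(a)=a$, $j(b)=tbt^{-1}$. By Lemmas \ref{amenable} and \ref{finite}, for $x\in\mathbb CG$,
$$\|\pi(x)\|\le\|\rho(x)\|=\|\sigma_u(j(x))\|\le\|j(x)\|_{\fd}\le\|x\|_{\fd}.$$
The last inequality holds because finite-dimensional representations of $\Gamma$ can be composed with $j$. This proves (\ref{goal}).
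\end{proof}

\begin{theorem}\label{main}
Let $C$ be a common central subgroup of amenable groups $G_1$ and $G_2$. If $G_1$ and $G_2$ have compatible $C$-filtrations, then $C^*(G_1\ast_C G_2)$ is RFD.
\end{theorem}

\begin{proof}
The central product $P$ is a quotient of $G_1\times G_2$, so it is amenable. Apply Lemma \ref{central} and Theorem \ref{general}.
\end{proof}

This completes the proof of the main theorem. Its best-known case, stated in the introduction of \cite{Shulman}, requires no discussion of filtrations.

\begin{corollary}
If $C$ is a common central subgroup of polycyclic-by-finite groups $G_1$ and $G_2$, then $G_1\ast_C G_2$ is RFD.
\end{corollary}

\begin{proof}
The central product is polycyclic-by-finite, hence amenable. By a theorem of Malcev, every subgroup of a polycyclic-by-finite group is separable \cite[p.~18]{Lennox}. So Theorem \ref{general} applies.
\end{proof}

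The next corollary contains \cite[Th.~6.9 and Cor.~6.10]{Shulman}. It uses the normal form theorem for amalgams \cite[Ch.~IV]{LyndonSchupp} and Malcev's theorem that finitely generated linear groups are RF \cite{Malcev}. The latter implies that finitely generated MAP groups are RF.

\begin{corollary}\label{RFimpliesRFD}
Let $C$ be a common central subgroup of amenable groups $G_1$ and $G_2$. If $G=G_1\ast_C G_2$ is RF, then it is RFD. The converse holds if $G_1$ and $G_2$ are finitely generated.
\end{corollary}

\begin{proof}
Suppose that $G$ is RF. If $C$ equals one of the factors, then $G$ is amenable, and we apply Theorem \ref{general} with all four groups equal to $G$. Otherwise consider the subgroups $G_1\cap N$ and $G_2\cap N$, where $N$ runs over the normal subgroups of finite index in $G$. Given $a\in G_1\setminus C$ and $b\in G_2\setminus C$, the commutator $[a,b]$ is nontrivial, so it lies outside some $N$. Since $C$ is central in $G$, neither $a$ nor $b$ belongs to $CN$. The other conditions of Definition \ref{filtration} are clear, and Theorem \ref{main} applies.

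Conversely, a finitely generated RFD group is MAP and therefore RF.
\end{proof}

\section{HNN-extensions}

For a central and finitely generated subgroup $C$, the results of this section are \cite[Th.~7.3 and Cor.~7.4]{Shulman}.

\begin{theorem}\label{HNN}
If $C$ is a separable subgroup of an amenable RF group $P$, then $\Gamma=\langle P,t\;|\;tc=ct,\ c\in C\rangle$ is RFD.
\end{theorem}

\begin{proof}
Let $\pi$ be a representation of $\Gamma$. Let $q\colon\Gamma\to P$ be the identity on $P$ and send $t$ to $e$. Put $\rho=(\lambda\circ q)\otimes\pi$ and $W=M_w$, where $w=\pi|_P$. Then $W^{-1}\rho(g)W=L_g$ for $g\in P$, and $W^{-1}\rho(t)W=M_u$, where $u(p)=\pi(p^{-1}tp)$. The function $u$ is $C$-invariant, so Lemmas \ref{amenable} and \ref{finite} give (\ref{goal}).
\end{proof}

\begin{corollary}
Let $P$ be a finitely generated amenable group and let $C$ be any subgroup. With $\Gamma$ as above, the following are equivalent:

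(i) $\Gamma$ is RF;

(ii) $P$ is RF and $C$ is separable, that is, $P$ has a $C$-filtration;

(iii) $\Gamma$ is RFD.
\end{corollary}

\begin{proof}
(i) $\Rightarrow$ (ii): The subgroup $P$ of $\Gamma$ is RF. If $p\in P\setminus C$, then $[t,p]\neq e$ by Britton's lemma \cite[Ch.~IV]{LyndonSchupp}. In a finite quotient where this commutator survives we have $\bar p\notin\bar C$.

(ii) $\Rightarrow$ (iii) is Theorem \ref{HNN}.

(iii) $\Rightarrow$ (i): The group $\Gamma$ is finitely generated and MAP.
\end{proof}

\section{Negative results: separability and compatibility}

Separability cannot be omitted, as was shown in \cite[Prop.~8.3]{Shulman} by means of HNN-extensions. Here is the familiar direct argument.

\begin{proposition}
If $P$ is finitely generated and $C$ is not separable in $P$, then $P\ast_C P$ is not MAP.
\end{proposition}

\begin{proof}
Choose $g\notin C$ such that $\bar g\in\bar C$ in every finite quotient of $P$. Let $i_1,i_2$ be the embeddings of the two factors, and let $f$ be a homomorphism from $P\ast_CP$ to a finite group $F$. Considering $(f\circ i_1,f\circ i_2)\colon P\to F\times F$, we find $c\in C$ with $f(i_1(g))=f(c)=f(i_2(g))$. But $i_1(g)\neq i_2(g)$. So $P\ast_CP$ is not RF and, being finitely generated, is not MAP.
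\end{proof}

As in \cite{Shulman}, one can take for $P$ the group of Abels \cite{Abels}. It is finitely generated, solvable and RF, and it has a central subgroup $C\cong\mathbb Z$ such that $P/C$ is not RF.

Nor is it enough for each factor to have a $C$-filtration of its own.

\begin{proposition}\label{incompatible}
There are countable nilpotent groups $G_1,G_2$ with a common central subgroup $C\cong\mathbb Z$ such that $G_1$, $G_2$, $G_1/C$ and $G_2/C$ are RF, but $G_1\ast_C G_2$ is not MAP.
\end{proposition}

\begin{proof}
Let $V=\bigoplus_{n\ge1}\mathbb Z$, with standard basis $(e_n)$. For a prime $\ell$, let $K_\ell$ be the set $\mathbb Z\times V\times V$ with the multiplication
$$(k,a,b)(k',a',b')=\Big(k+k'+\sum_n \ell^n a_nb'_n,\ a+a',\ b+b'\Big).$$
The element $z=(1,0,0)$ generates a central subgroup $C$, and $K_\ell/C\cong V\times V$ is abelian and RF. Discarding the coordinates $a_n,b_n$ with $n>m$ and reducing the others, together with $k$, modulo $\ell^m$ gives a homomorphism onto a finite group. As $m$ varies, these homomorphisms separate points, so $K_\ell$ is RF.

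Put $x_n=(0,e_n,0)$ and $y_n=(0,0,e_n)$. Then $x_ny_n=z^{\ell^n}y_nx_n$, while $x_m$ commutes with $y_n$ for $m\ne n$. Let $\tau$ be a finite-dimensional representation of $K_\ell$ in which $z$ acts as a scalar $\omega$. For some $n$, the operator $\tau(x_n)$ is a linear combination of the $\tau(x_m)$ with $m<n$. It then commutes with $\tau(y_n)$, whence $\omega^{\ell^n}=1$.

Take $G_1=K_2$ and $G_2=K_3$. In an irreducible finite-dimensional representation of $G_1\ast_CG_2$, the central element $z$ acts as a scalar whose order is both a power of $2$ and a power of $3$. Hence $z$ acts trivially in every finite-dimensional representation.
\end{proof}

\begin{remark}\label{ChirvasituRemark}
{\rm Theorem 4.1 in the arXiv version of \cite{Chirvasitu} asserts that a central amalgam of amenable groups is RFD as soon as $G_i$ and $G_i/C$ are RF for $i=1,2$. Proposition \ref{incompatible} shows that a further hypothesis is required. The proof there finds, for each factor, a dense set of characters of $C$ with RFD fibers, but it needs the intersection of these two sets to be dense. Compatible filtrations guarantee this, so that argument does prove Theorem \ref{main}.}
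\end{remark}

\end{document}
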